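\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P_2}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{UNIQUENESS OF OPTIMAL CONTROLS AND CLASSICAL SOLVABILITY OF THE SECOND ORDER MASTER EQUATION IN MEAN FIELD TYPE CONTROL}
\author{Claude}
\date{Autonomous unpublished manuscript}

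\begin{document}
\maketitle

\begin{abstract}
Bensoussan, Graber and Yam solved the second order master equation of a mean field type control problem when the weight of the control cost is large. We treat every weight and every horizon, without convexity or monotonicity, and obtain a necessary and sufficient condition. Call a measure thick if no open piece of its support lies in a $C^1$ hypersurface; every absolutely continuous measure is thick. We prove that the derivative of the value function solves the master equation classically near a thick measure if and only if the optimal control is unique nearby. No stability of the optimal control is assumed. If optimal controls are unique everywhere, then the mean field game system has no other solutions, and the solution of the master equation is unique. Two examples show that neither thickness nor our Lipschitz condition on the second derivative of the costs can be dropped.
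\end{abstract}

\section{INTRODUCTION}

Classical solutions of the master equation are now available under several structural conditions. Lasry--Lions monotonicity is used by P.~Cardaliaguet, F.~Delarue, J.-M.~Lasry and P.-L.~Lions \cite{CDLL}. Displacement convexity and monotonicity are used by W.~Gangbo and A.~R.~M\'esz\'aros \cite{GM} and in \cite{GMMZ,BMM}, anti-monotonicity by C.~Mou and J.~Zhang \cite{MZ}, and a short horizon in \cite{MZZ}. For the mean field type control problem with control cost $\frac\lambda2|v|^2$ and nondegenerate noise, A.~Bensoussan, P.~J.~Graber and S.~C.~P.~Yam \cite[Theorem 6.2]{BGY} proved that the functional derivative of the value function solves the master equation once $\lambda$ exceeds a threshold depending on the horizon and on the derivatives of the costs. They left uniqueness open. More general convex problems were then treated by A.~Bensoussan, H.~M.~Tai and S.~C.~P.~Yam \cite{BTY}, and J.~Jackson and A.~R.~M\'esz\'aros \cite{JM} obtained a horizon that depends only on semi-monotonicity constants. All these conditions are sufficient ones, and they work by providing a quantitative stability estimate.

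Without such a condition, optimal controls need not be unique. A.~Briani and P.~Cardaliaguet \cite{BC} introduced linearly stable solutions. P.~Cardaliaguet and P.~E.~Souganidis \cite{CS} showed that the value function is $C^1$ on the open dense set where the optimal control is both unique and stable, and $C^2$ regularity on this set was obtained in \cite{CJMS}. In the finite dimensional calculus of variations the second requirement is redundant: conjugate points lie in the closure of the set where minimizers are not unique, see P.~Cannarsa and C.~Sinestrari \cite[Chapter 6]{CaSi}. Related equivalences for first order potential games are discussed by P.~J.~Graber \cite{Gr}. The finite dimensional argument runs the characteristics backward in time. With noise this is impossible, since a general measure is not the endpoint of a Fokker--Planck flow with regular drift.

In this article we ask whether uniqueness of the optimal control is nevertheless enough, and we find that the answer depends on the support of the measure. Theorem \ref{thm:local} states that, for every $\lambda$ and every horizon, the derivative of the value function solves the master equation classically near a \emph{thick} measure if and only if the optimal control is unique nearby. Thick measures include all those which are absolutely continuous or have full support. Theorem \ref{thm:global} is the global version: uniqueness of optimal controls, uniqueness for the Hamilton--Jacobi/Fokker--Planck system, classical solvability of the Bellman equation, and solvability of the master equation at all thick measures are equivalent. Theorem \ref{thm:sharp} shows that the statement for \emph{all} measures is false. There are smooth data with uniqueness everywhere for which the master equation has no classical solution at measures carried by a hyperplane. The theorem of \cite{BGY} is recovered, with uniqueness, in Corollary \ref{cor:all}.

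The proof has three steps. We first show by a minimax argument that the Fokker--Planck equation can be solved backward from a thick measure for a time $h$, with an error $o(h)$ in a weak norm. A degree argument, in which uniqueness enters, then corrects the earlier measure so that its optimal trajectory stays within $o(h)$ of the given one. Finally, a Jacobi field would make the second variation along the new trajectory negative, of order $h$. This last step requires that the initial gradient of a Jacobi field cannot vanish on the support of a thick measure, which is a unique continuation theorem for a nonlocal system. The construction of the solution at points that are already known to be stable follows the strategy of \cite{BC,CS,CJMS}. We include it because our costs are unbounded and less regular.

Section \ref{sec:form} fixes the notation, and Section \ref{sec:control} presents the control problem. The linearized system is studied in Section \ref{sec:lin} and the Bellman equation in Section \ref{sec:bell}. The main results and their proofs are in Section \ref{sec:master}. The technical proofs and the examples are placed in the Appendices.

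\section{FORMALISM}\label{sec:form}

\subsection{WASSERSTEIN SPACE AND THICK MEASURES}

Let $\cP$ be the space of probability measures on $\R^n$ with finite second moment, with the topology of the distance $W_2$. We also use the distance $W_1$. We fix $T>0$ and put $\cQ=\cP\times(0,T]$. The supremum norm is $\|\cdot\|$, the supremum norm on $[t,T]\times\R^n$ is $\|\cdot\|_t$, and $[\cdot]_{1/2}$ is the H\"older seminorm on $\R^n$.

\begin{defn}
A closed set $\Sigma\subset\R^n$ is \emph{thick} if every $C^1$ function that vanishes on $\Sigma$ has zero gradient on $\Sigma$. A measure is thick if its support is thick.
\end{defn}

By the implicit function theorem, this means that no nonempty relatively open subset of $\Sigma$ lies in a $C^1$ hypersurface. The closure of an open set is thick, and so is every measure that gives no mass to $C^1$ hypersurfaces. For $n=1$, a closed set is thick exactly when it has no isolated point.

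\subsection{FUNCTIONALS AND THEIR DERIVATIVES}

A functional derivative of $\Phi$ on an open subset of $\cP$ is a continuous function $\frac{d\Phi}{dm}(m)(x)$, of at most quadratic growth in $x$ locally uniformly in $m$, such that
\[
\lim_{\epsilon\downarrow0}\frac{\Phi(m+\epsilon(m'-m))-\Phi(m)}\epsilon=\int\frac{d\Phi}{dm}(m)\,d(m'-m)\qquad\forall m'\in\cP .
\]
It is determined up to an additive function of $m$.

Perturbations of measures will belong to the space $\cM$ of functionals
\[
\langle\nu,\phi\rangle=a\,\phi(0)+\int D\phi\cdot d\mathbf n ,
\]
where $a\in\R$, $\mathbf n$ is a finite vector measure, and $\phi$ is $C^1$ with bounded gradient. Since $\phi(x)=\phi(0)+\int_0^1D\phi(\theta x)\cdot x\,d\theta$, we have $\cP\subset\cM$. Let
\[
\cK_1=\{\phi\in C^1:|\phi(0)|\le1,\ \|D\phi\|\le1\},\qquad
\cK=\{\phi\in\cK_1\cap C^2:\|D^2\phi\|\le1,\ [D^2\phi]_{1/2}\le1\},
\]
and set $|\nu|_1=\sup_{\cK_1}\langle\nu,\phi\rangle$ and $|\nu|_*=\sup_{\cK}\langle\nu,\phi\rangle$. Thus $|\nu|_*\le|\nu|_1$ and $|m-m'|_1=W_1(m,m')$.

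\subsection{LINEAR PARABOLIC EQUATIONS}\label{sec:par}

Let $w$ be a Wiener process in $\R^n$, let $\eta$ be an invertible matrix, and put $A\phi=-\frac12\mathrm{tr}(\eta\eta^*D^2\phi)$. Consider a continuous drift $b$ on $[0,T]\times\R^n$ such that $Db$ is continuous and bounded for $s<T$. The diffusion $dX=b\,ds+\eta\,dw$ has generator $L=-A+b\cdot D$ and transition operators $P_{s,r}$. By Girsanov's theorem, its law has full support after the initial time.

\begin{lem}\label{lem:par}
For $s<r$, with $C$ depending on $b$ only through bounds for $|b(\cdot,0)|$ and $|Db|$,
\begin{gather}
\|DP_{s,r}\phi\|\le C\min\{\|D\phi\|,\ (r-s)^{-1/2}\|\phi\|\},\label{eq:P1}\\
\begin{gathered}
\|D^2P_{s,r}\phi\|\le C\min\{(r-s)^{-1/2}\|D\phi\|,\ \|D\phi\|+\|D^2\phi\|\},\\
[D^2P_{s,r}\phi]_{1/2}\le C(r-s)^{-3/4}\|D\phi\| .
\end{gathered}\label{eq:P2}
\end{gather}
\end{lem}

\begin{proof}
The bounds \eqref{eq:P1} follow from the boundedness of the Jacobian of the flow and from the Bismut--Elworthy--Li formula \cite{EL}. The equation for the Jacobian shows that $y(s)=DP_{s,r}\phi$ satisfies
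\[
y(s)=P_{s,r}D\phi+\int_s^rP_{s,\sigma}[Db(\sigma)^*y(\sigma)]\,d\sigma .
\]
Applying \eqref{eq:P1} here gives the first line of \eqref{eq:P2}. The semigroup property then gives $\|D^2P_{s,r}\phi\|\le C(r-s)^{-1}\|\phi\|$, so that $[DP_{s,r}\phi]_{1/2}\le C(r-s)^{-3/4}\|\phi\|$ by interpolation. Inserting this in the same identity gives the second line.
\end{proof}

We record four consequences. First,
\begin{equation}\label{eq:Pstar}
|P_{s,r}^*\nu|_1\le C\min\{|\nu|_1,\ (r-s)^{-3/4}|\nu|_*\}.
\end{equation}
Second, if $\mu_s,\mu_s'$ are the laws of diffusions with drifts $b,b'$, then It\^o's formula gives
\begin{equation}\label{eq:duh}
\langle\mu'_s-\mu_s,\phi\rangle=\langle\mu_t'-\mu_t,P_{t,s}\phi\rangle+\int_t^s\!\!\int DP_{r,s}\phi\cdot(b'-b)\,d\mu'_r\,dr .
\end{equation}
Third, suppose that $b^j\to b$ uniformly with common bounds, that $\phi_j\to\phi$ locally uniformly with a common Lipschitz constant, and that $s_j\to s<r$. Stability of the diffusion and \eqref{eq:P2} give
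\begin{equation}\label{eq:Pconv}
P^j_{s_j,r}\phi_j\to P_{s,r}\phi\quad\text{in }C^1_{\rm loc}.
\end{equation}
Finally, let $\ell$ be Lebesgue measure on $[0,T]$ plus the unit mass at $T$. If the functions $\phi_r$ are uniformly Lipschitz, bounded at the origin, and continuous in $r<T$, then interior regularity shows that $y(s)=\int_s^TP_{s,r}\phi_r\,d\ell(r)$ is a classical solution of $-\partial_sy-Ly=\phi_s$, $y(T)=\phi_T$. It is the only one with at most quadratic growth.

\section{CONTROL PROBLEM}\label{sec:control}

\subsection{DYNAMICS AND COST}

Let $\lambda>0$ and $F,F_T:\cP\to\R$. We write $F_s=F$ for $s<T$, so that an integral against $\ell$ covers both the running and the terminal cost. Given $(m,t)$, the problem is to minimize
\[
J_{m,t}(v)=\frac\lambda2\,\E\int_t^T|v_s|^2ds+\int_t^TF_s(\mathcal L_{X_s})\,d\ell(s),\qquad dX_s=v_s\,ds+\eta\,dw_s,\quad\mathcal L_{X_t}=m .
\]
The control is square integrable and adapted to some filtration for which $w$ is a Wiener process. The infimum is $V(m,t)$. Optimal controls will turn out to be Lipschitz feedbacks, so $V$ is the value function of \cite{BGY}.

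\subsection{ASSUMPTIONS ON THE COST FUNCTIONAL}

\begin{description}
\item[(A1)] $F_s$ has a functional derivative $f_s(x,m)$, which has a functional derivative $k_s(x,y,m)$, symmetric in $(x,y)$. The derivatives $Df_s$, $D^2f_s$, $D_1k_s$, $D_2D_1k_s$ exist and are continuous, and $|D^2f_s|,|D_2D_1k_s|\le c$.
\end{description}
We normalize by $f_s(0,m)=0$ and $k_s(0,y,m)=0$. Functionals of the class $\mathcal S_c$ of \cite{BGY}, which also involves third derivatives, satisfy (A1). For $\nu\in\cM$, the function $(k\nu)(x)=\langle\nu,k(x,\cdot)\rangle$ is $C^1$, vanishes at $0$, and satisfies $\|D(k\nu)\|\le c|\nu|_1$. The form $\langle\nu',k\nu\rangle$ is symmetric.

A \emph{flow} is an element $\mu$ of $C([t,T];\cP)$, extended by $\mu_t$ on $[0,t]$. Its \emph{size} is $\sup_sW_1(\mu_s,\delta_0)$. To a flow we attach the equation
\begin{equation}\label{eq:hjb}
-\partial_su+Au+\frac1{2\lambda}|Du|^2=f(x,\mu_s),\qquad u(T,x)=f_T(x,\mu_T).
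\end{equation}
For a solution we require that $u,Du$ be continuous on $[0,T]\times\R^n$, that $u$ be $C^{1,2}$ for $s<T$, and that $D^2u$ be bounded. Since (A1) alone allows $V=-\infty$, a condition at infinity is needed.

\begin{description}
\item[(A2)] Equation \eqref{eq:hjb} has a solution for the constant flow $\mu\equiv\delta_0$, and for some $C$
\[
J_{m,t}(v)\ge C^{-1}\,\E\int_t^T|v_s|^2ds-C\Big(1+\int|x|^2dm\Big)\qquad\forall m,t,v .
\]
\end{description}
Assumptions (A1) and (A2) are in force throughout. The next one is used only where it is mentioned. It is automatic for pairwise interactions.
\begin{description}
\item[(A3)] $|D_2D_1k_s(x,y,m)-D_2D_1k_s(x,y,m')|\le c\,W_1(m,m')$.
\end{description}

For comparison, the convexity hypothesis of \cite{BGY}, which we do \emph{not} assume, is the following.
\begin{description}
\item[(C)] The maps $X\mapsto F(\mathcal L_X)+\frac{c'}2\E|X|^2$ and $X\mapsto F_T(\mathcal L_X)+\frac{c_T'}2\E|X|^2$ are convex, where $c',c_T'\ge0$ and $\lambda>T(c_T'+c'T/2)$.
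\end{description}
It makes $J_{m,t}$ uniformly convex in $v$, see \cite[Section 3.4]{BGY}.

\begin{lem}\label{lem:A2}
Let $F_s=F_s^0+F_s^1$, where both parts satisfy (A1), $F^0_s$ satisfies (C), and $Df^1_s$ is bounded. Then (A2) holds.
\end{lem}

See Appendix \ref{ap:A} for the proof. In particular, (A2) holds for every $\lambda$ and $T$ if the costs are displacement convex up to a Lipschitz perturbation of any size.

Dividing the cost by $\lambda$ reduces the problem to $\lambda=1$. \emph{We take $\lambda=1$ from now on}, except when displaying the Bellman and master equations.

\subsection{NECESSARY CONDITION FOR OPTIMALITY}

\begin{lem}\label{lem:hjb}
For every flow $\mu$, equation \eqref{eq:hjb} has a unique solution $u[\mu]$. The quantities $|Du(s,0)|$ and $|D^2u|$ are bounded in terms of the size of $\mu$. For $u=u[\mu]$ and $\hat u=u[\hat\mu]$,
\begin{equation}\label{eq:diff}
(u-\hat u)(s)=\int_s^T\bar P_{s,r}\big[\bar k_r(\mu_r-\hat\mu_r)\big]\,d\ell(r),
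\end{equation}
where $\bar P$ has drift $-\frac12(Du+D\hat u)$ and $\bar k_r$ is the average of $k_r$ on the segment from $\hat\mu_r$ to $\mu_r$.
\end{lem}

This is proved in Appendix \ref{ap:A}. Let $u=u[\mu]$, and let $v$ be any control from $(m',t)$, with state $X$ and laws $\mu'_s$. It\^o's formula for $u$ and Taylor's formula for $F_s$ give
\begin{multline}\label{eq:cost}
J_{m',t}(v)=c(\mu)+\int u(t)\,dm'+\frac12\E\int_t^T|v_s+Du(s,X_s)|^2ds\\
+\int_t^T\!\!\int_0^1(1-\theta)\langle\mu_s'-\mu_s,k_s^\theta(\mu_s'-\mu_s)\rangle\,d\theta\,d\ell(s).
\end{multline}
Here $k_s^\theta$ is evaluated at $\mu_s+\theta(\mu_s'-\mu_s)$, and $c(\mu)=\int_t^T\big(F_s(\mu_s)-\int f_s(\cdot,\mu_s)d\mu_s\big)d\ell$.

\begin{defn}
An \emph{equilibrium} from $(m,t)$ is a pair $(u,\mu)$ such that $u=u[\mu]$ and $\mu$ is the flow of laws of the diffusion with drift $-Du$ started from $m$ at time $t$. It is \emph{optimal} if the feedback $-Du$ is an optimal control.
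\end{defn}

Equilibria are the solutions of the Hamilton--Jacobi/Fokker--Planck system. We say that equilibria converge if their initial times converge and their flows converge in $C([0,T];\cP)$. By \eqref{eq:diff}, the functions $u$ then converge locally uniformly, $Du$ converges uniformly, and $D^2u$ converges uniformly away from $s=T$. The costs converge as well.

\begin{prop}\label{prop:opt}
(i) Optimal controls exist, and each is the feedback of an equilibrium. The size of an optimal equilibrium is bounded locally uniformly in $(m,t)$.

(ii) If $(m_j,t_j)\to(m,t)$, then any sequence of optimal equilibria from $(m_j,t_j)$ has a subsequence converging to an optimal equilibrium from $(m,t)$.

(iii) Two equilibria from $(m,t)$ of size at most $R$ coincide if $T-t$ is small in terms of $R$.
\end{prop}

The proof is in Appendix \ref{ap:A}. Uniqueness of the optimal control means uniqueness of the optimal equilibrium. By concatenation of feedbacks, the restriction of an optimal equilibrium to $[s,T]$ is optimal from $(\mu_s,s)$.

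\section{PROPERTIES OF THE LINEARIZED SYSTEM}\label{sec:lin}

\subsection{JACOBI FIELDS}

Fix an equilibrium $(u,\mu)$ from $(m,t)$, with $t<T$. Let $P$ have drift $-Du$, and evaluate $k_s$ at $\mu_s$. For $\nu\in\cM$ and a bounded Borel vector field $q$, define $\rho_s=\rho_s[\nu,q]\in\cM$ by
\begin{equation}\label{eq:rho}
\langle\rho_s,\phi\rangle=\langle\nu,P_{t,s}\phi\rangle-\int_t^s\!\!\int DP_{r,s}\phi\cdot q\,d\mu_r\,dr .
\end{equation}
A function $z$ with bounded gradient solves the \emph{linearized system with datum $\nu$} if
\begin{equation}\label{eq:z}
z(s)=\int_s^TP_{s,r}[k_r\rho_r]\,d\ell(r),\qquad t\le s\le T,
\end{equation}
with $\rho=\rho[\nu,Dz]$. A solution with $\nu=0$ is a \emph{Jacobi field}. Following \cite{BC}, we call the equilibrium \emph{stable} if its only Jacobi field is zero. Lemma \ref{lem:par} gives
\begin{gather}
|\rho_s|_1\le|P_{t,s}^*\nu|_1+C\int_t^s\!\!\int|Dz|\,d\mu_r\,dr,\qquad\|Dz\|_t\le C\int_t^T|\rho_s|_1\,d\ell,\label{eq:est}\\
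(T-s)^{1/2}\|D^2z(s)\|+(T-s)^{3/4}[D^2z(s)]_{1/2}\le C\sup_r|\rho_r|_1 .\label{eq:est2}
\end{gather}
By \eqref{eq:duh} and \eqref{eq:diff}, these bounds also hold for the difference $z=u-\hat u$, $\rho=\mu-\hat\mu$ of two equilibria, with $P$ replaced by the operators of the drift $-D\hat u$.

Let $z,z'$ be solutions with data $\nu,\nu'$. Taking $\phi=k_s\rho_s$ in the formula for $\rho'_s$ and integrating in $s$, we obtain
\begin{equation}\label{eq:dual}
\langle\nu',z(t)\rangle=\int_t^T\!\!\int Dz\cdot Dz'\,d\mu_s\,ds+\int_t^T\langle\rho_s',k_s\rho_s\rangle\,d\ell=\langle\nu,z'(t)\rangle .
\end{equation}

\subsection{COMPACTNESS AND SECOND VARIATION}

\begin{lem}\label{lem:comp}
(i) Let $(u^j,\mu^j)$ and $(\hat u^j,\hat\mu^j)$ be equilibria starting at time $t_j$, both converging to $(u,\mu)$. Let $z_j$ be either a solution of the linearized system along $(u^j,\mu^j)$ with datum $\nu_j$, or a quotient $(u^j-\hat u^j)/\delta_j$, in which case $\nu_j=(\mu^j_{t_j}-\hat\mu^j_{t_j})/\delta_j$. Suppose that $\|Dz_j\|_{t_j}$ is bounded and that $|\nu_j-\nu|_*\to0$ for some $\nu\in\cM$.

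Then there are a subsequence and a solution $z$ with datum $\nu$ such that $z_j(s_j)\to z(t)$ in $C^1_{\rm loc}$ whenever $t_j\le s_j\to t$. If $\nu=0$ and $z=0$, then $\|Dz_j\|_{t_j}\to0$ along this subsequence.

(ii) The Jacobi fields form a finite dimensional space. If $(u,\mu)$ is stable, the linearized system has exactly one solution for each $\nu\in\cM$.
\end{lem}

\begin{lem}\label{lem:second}
Let $q$ be bounded, with $\|Dq(s)\|\le C(T-s)^{-1/2}$. The cost of the feedback $-Du-\epsilon q$ exceeds that of $-Du$ by $\frac12\epsilon^2Q(q)+o(\epsilon^2)$, where
\[
Q(q)=\int_t^T\!\!\int|q|^2d\mu_s\,ds+\int_t^T\langle\rho_s[0,q],k_s\rho_s[0,q]\rangle\,d\ell .
\]
\end{lem}

Both lemmas are proved in Appendix \ref{ap:B}. Thus $Q\ge0$ at an optimal equilibrium. By \eqref{eq:dual}, $Q(Dz)=0$ for every Jacobi field $z$.

\subsection{UNIQUE CONTINUATION}

\begin{prop}\label{prop:uc}
Let $\Sigma$ be a thick closed set containing $\supp m$.

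(i) A Jacobi field with $Dz(t,\cdot)=0$ on $\Sigma$ is zero.

(ii) Two equilibria from $(m,t)$ with $Du(t,\cdot)=D\hat u(t,\cdot)$ on $\Sigma$ coincide.
\end{prop}

The proof is deferred to Appendix \ref{ap:B}. One may always take $\Sigma=\R^n$. For smooth densities, that case appears in \cite{BC,CS}, where it is obtained by the method of J.-L.~Lions and B.~Malgrange \cite{LM}. We need in addition the case $\Sigma=\supp m$.

\section{BELLMAN EQUATION}\label{sec:bell}

The Bellman equation is
\begin{equation}\label{eq:bell}
-\partial_tV+\int A\frac{dV}{dm}\,dm+\frac1{2\lambda}\int\Big|D\frac{dV}{dm}\Big|^2dm=F(m),\qquad V(m,T)=F_T(m).
\end{equation}
A solution is classical if $\partial_tV$, $\frac{dV}{dm}$, $D\frac{dV}{dm}$ and $D^2\frac{dV}{dm}$ are continuous for $t<T$, the last one being bounded locally uniformly in $(m,t)$.

Let $\cU$ be the interior in $\cQ$ of the set of points with a unique optimal control. For $(m,t)\in\cU$, with optimal equilibrium $(u,\mu)$, define
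\begin{equation}\label{eq:U}
U(x,m,t)=u(t,x).
\end{equation}
By Proposition \ref{prop:opt}, the optimal equilibrium depends continuously on $(m,t)\in\cU$. Hence $U$ and $DU$ are continuous, and so is $D^2U$ for $t<T$.

\begin{prop}\label{prop:bell}
For an open set $\cO\subset\cP\times(0,T)$, the following are equivalent:
(i) $\cO\subset\cU$;
(ii) $V$ has a functional derivative in $\cO$ which is continuous in $(x,m,t)$;
(iii) $V$ is a classical solution of \eqref{eq:bell} in $\cO$.
In this case $U$ is a functional derivative of $V$.
\end{prop}

We prove this in Appendix \ref{ap:C}.

\section{MASTER EQUATION}\label{sec:master}

\subsection{THE EQUATION}

Write $K(x,\xi,m,t)=\frac d{dm}U(x,m,t)(\xi)$. The master equation is
\begin{equation}\label{eq:master}
\left\{\begin{aligned}
&-\partial_tU+A_xU+\int A_\xi K(x,\xi,m,t)\,dm(\xi)+\frac1{2\lambda}|DU|^2\\
&\hspace{2cm}+\frac1\lambda\int DU(\xi,m,t)\cdot D_\xi K(x,\xi,m,t)\,dm(\xi)=f(x,m),\\
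&U(x,m,T)=f_T(x,m).
\end{aligned}\right.
\end{equation}
Our kernel $K$ will be symmetric in $(x,\xi)$, so this is equation (6.1) of \cite{BGY}. Another normalization of $f_s$ changes \eqref{eq:U} only by a function of $(m,t)$.

\begin{defn}\label{def:classical}
A function $U$ is a \emph{classical solution} on a relatively open set $\cO\subset\cQ$ if:
\begin{itemize}
\item $U$ and $DU$ are continuous, and $\partial_tU$, $D^2U$, $K$, $D_\xi K$, $D_\xi^2K$ exist and are continuous for $t<T$;
\item locally uniformly in $(m,t)\in\cO$, the functions $D^2U$ and $D_\xi K(0,\xi)$ are bounded and $D_\xi K$ is Lipschitz in $x$ uniformly in $\xi$;
\item $|D^2_\xi K|\le C(1+|x|)$ locally uniformly in $\cO\cap\{t<T\}$;
\item \eqref{eq:master} holds in $\R^n\times\cO$.
\end{itemize}
\end{defn}

The \emph{regular set} $\cR\subset\cQ$ consists of the points with $t=T$ and the points at which the optimal equilibrium is unique and stable. In the following theorems $\lambda$ and $T$ are arbitrary, subject only to (A2). The first one is our main result.

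\begin{thm}\label{thm:local}
Assume (A1)--(A3). Let $m$ be thick and $0<t<T$. The following are equivalent.
\begin{enumerate}
\item[(i)] The optimal control is unique at every point of a neighborhood of $(m,t)$.
\item[(ii)] $(m,t)\in\cR$.
\item[(iii)] In a neighborhood of $(m,t)$, the value function has a functional derivative which is a classical solution of \eqref{eq:master}.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:global}
Assume (A1) and (A2). The following are equivalent.
\begin{enumerate}
\item[(a)] The optimal control is unique at every point of $\cQ$.
\item[(b)] There is exactly one equilibrium from every point of $\cQ$.
\item[(c)] $V$ is a classical solution of \eqref{eq:bell} in $\cQ$.
\item[(d)] Some continuous function on $\R^n\times\cQ$ is a classical solution of \eqref{eq:master} on an open set that contains $(\mu_s,s)$ for every equilibrium $(u,\mu)$ and every $s$ after its initial time.
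\end{enumerate}
Under (A3) they are also equivalent to:
\begin{enumerate}
\item[(e)] Some continuous function on $\R^n\times\cQ$ is a classical solution of \eqref{eq:master} on an open set that contains every $(m,t)\in\cQ$ with $m$ thick.
\end{enumerate}
The function in (d) or (e) is unique, and it is given by \eqref{eq:U}.
\end{thm}

One would like to conclude from (a) that the master equation holds classically on all of $\cQ$. This is false, and (A3) cannot be omitted either.

\begin{thm}\label{thm:sharp}
Let $\lambda>0$, $0<t_0<T$ and $F=0$.

(i) For every $\eta$ there is a cost $F_T(m)=g(\int\phi(x_1)\,dm)$, with $g\in C^\infty(\R)$ and $\phi\in C_c^\infty(\R)$, such that (A1)--(A3) and (a) hold, but $U$ is not differentiable in $m$ at $(m_0,t_0)$ for any $m_0$ carried by $\{x_1=0\}$.

(ii) Let $\eta=I$, and let $m_0\in\cP$ be any measure without a smooth density, for instance the one with density proportional to $e^{-|x|}$. There is a cost $F_T$ such that (A1), (A2) and (a) hold, but $U$ is not differentiable in $m$ at $(m_0,t_0)$.
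\end{thm}

The examples are constructed in Appendix \ref{ap:D}. For solvability at all measures, the exact condition is the following.

\begin{cor}\label{cor:all}
Under (A1) and (A2), the master equation has a classical solution on $\cQ$ if and only if $\cR=\cQ$, and the solution is then unique. This is the case under (A1) and (C).
\end{cor}

\begin{rem}
Since (C) persists when $T$ is slightly increased, the last assertion contains \cite[Theorem 6.2]{BGY}. We record it for this reason; results of this kind are also found in \cite{BTY,JM}. Theorem \ref{thm:local} says that, among thick measures, the complement of $\cR$ is the closure of the set of nonuniqueness. We do not claim that every measure which is not thick is singular for some data satisfying (a) and (A3).
\end{rem}

\subsection{EXISTENCE OF A SOLUTION ON THE REGULAR SET}

\begin{prop}\label{prop:reg}
(i) The set $\cR$ is open, and $U$ is a classical solution on $\cR$, with symmetric $K$.

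(ii) If $(u,\mu)$ is optimal from $(m,t)$, then $(\mu_s,s)\in\cR$ for all $s>t$. In particular $\cR$ is dense.

(iii) If $(m,t)\in\cU\setminus\cR$, then for some $x,\xi$ the function $U(x,\cdot,t)-U(0,\cdot,t)$ has unbounded difference quotients at $m$ in the direction $\delta_\xi-m$.
\end{prop}

Parts (i) and (ii) are the counterparts of results in \cite{BC,CS,CJMS}. The proof is in Appendix \ref{ap:D}; part (ii) uses Lemma \ref{lem:jacobi} below.

\subsection{FROM UNIQUENESS TO STABILITY}

In this subsection $m$ is thick, $0<t<T$, and $(u,\mu)$ is an optimal equilibrium from $(m,t)$. We write $L_t=-A-Du(t,\cdot)\cdot D$. The first lemma takes an approximate step backward in time.

\begin{lem}\label{lem:back}
There are $h_j\downarrow0$ and $m_j\to m$ in $\cP$ such that
\[
\sup_{\psi\in\cK}\Big|\int\psi\,d(m_j-m)+h_j\int L_t\psi\,dm\Big|=o(h_j).
\]
\end{lem}

\begin{proof}
The set $\cK$ is convex, symmetric and compact in $C^2_{\rm loc}$. The cone $\mathcal T=\{a(m'-m):a\ge0,\ m'\in\cP\}$ is convex. The function $B(\nu,\psi)=\langle\nu,\psi\rangle+\int L_t\psi\,dm$ is affine in each variable and continuous in $\psi\in\cK$. By the minimax theorem \cite{Fan},
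\[
\inf_{\nu\in\mathcal T}\max_{\psi\in\cK}B(\nu,\psi)=\max_{\psi\in\cK}\inf_{\nu\in\mathcal T}B(\nu,\psi).
\]
The infimum on the right is $-\infty$ unless $\psi\ge\int\psi\,dm$ everywhere. In that case $\psi$ is minimal on $\supp m$, so $D\psi=0$ there. Thickness, applied to the components of $D\psi$, gives $D^2\psi=0$ on $\supp m$. Hence $\int L_t\psi\,dm=0$ and the infimum is $0$. Both sides are therefore $0$.

Choose $\nu_j=a_j(m_j'-m)$ with $\max_\cK B(\nu_j,\cdot)\le1/j$. Then take $m_j=m+h_j\nu_j$, with $h_j$ so small that $h_ja_j\le1$ and $W_2(m_j,m)\le1/j$.
\end{proof}

If $(u,\mu)$ is not stable, the optimal trajectory from $(m_j,t-h_j)$ may be much farther than $h_j$ from it. We correct $m_j$ in finitely many directions. Let $z_1,\dots,z_N$ be a basis of the Jacobi fields, possibly with $N=0$, and let $\zeta_i=Dz_i(t,\cdot)$. These fields are bounded and Lipschitz. By Proposition \ref{prop:uc} they are \emph{linearly independent in $L^2(m)$}. For $\theta\in\R^N$ put
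\[
\zeta_\theta=\sum_i\theta_i\zeta_i,\qquad\langle\nu_\theta,\phi\rangle=\int D\phi\cdot\zeta_\theta\,dm,\qquad\Lambda(y)=\Big(\int Dy(t,\cdot)\cdot\zeta_i\,dm\Big)_{i\le N}.
\]
A superscript $\theta$ on a measure denotes its image under $x\mapsto x+\zeta_\theta(x)$. If $m_j\to m$ and $\theta_j,\theta_j'\to0$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|m_j^{\theta_j}-m_j^{\theta_j'}-\nu_{\theta_j-\theta_j'}|_*=o(|\theta_j-\theta_j'|).
\end{equation}

\begin{lem}\label{lem:rigid}
Let $(u^j,\mu^j)$ and $(\hat u^j,\hat\mu^j)$ be equilibria starting at times $t_j\le t$ and converging to $(u,\mu)$. Suppose that $\Lambda(u^j-\hat u^j)=0$. Then there is $C$ such that, for large $j$ and all $\theta\in\R^N$,
\[
\|Du^j-D\hat u^j\|_{t_j}+|\theta|\le C\,|\mu^j_{t_j}-\hat\mu^j_{t_j}-\nu_\theta|_* .
\]
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are $\theta_j$ for which the left side $\delta_j$ is positive and the norm on the right is $o(\delta_j)$. We may assume $\theta_j/\delta_j\to\theta$. By Lemma \ref{lem:comp}, the quotients $(u^j-\hat u^j)/\delta_j$ produce a solution $z$ with datum $\nu_\theta$ and $\Lambda(z)=0$. By \eqref{eq:dual}, $\int\zeta_i\cdot\zeta_\theta\,dm=\langle\nu_\theta,z_i(t)\rangle=0$ for all $i$, so $\theta=0$. Then $z$ is a Jacobi field, and $\Lambda(z)=0$ forces $z=0$. Lemma \ref{lem:comp} now gives $\delta_j=o(\delta_j)$, a contradiction.
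\end{proof}

\begin{lem}\label{lem:degree}
Suppose that $(m,t)\in\cU$, and let $(m_j,t_j)\to(m,t)$ with $t_j\le t$. There are $\theta_j\to0$ such that, for large $j$, the optimal equilibrium $(u^j,\mu^j)$ from $(m_j^{\theta_j},t_j)$ satisfies $\Lambda(u^j-u)=0$.
\end{lem}

\begin{proof}
We may assume $N\ge1$. Let $\Lambda_j(\theta)$ and $\Lambda_\infty(\theta)$ be the values of $\Lambda(u'-u)$, where $u'$ is optimal from $(m_j^\theta,t_j)$ and from $(m^\theta,t)$ respectively. Since optimal equilibria depend continuously on the point of $\cU$, these maps are continuous on a small closed ball, and $\Lambda_j\to\Lambda_\infty$ uniformly there. Also $\Lambda_\infty(0)=0$.

The map $\Lambda_\infty$ is injective near $0$. Indeed, if $\Lambda_\infty(\theta_j)=\Lambda_\infty(\theta_j')$ with $\theta_j,\theta_j'\to0$, then Lemma \ref{lem:rigid} and \eqref{eq:taylor} give $|\theta_j-\theta_j'|=o(|\theta_j-\theta_j'|)$. A continuous injective map of a closed ball of $\R^N$ into $\R^N$ has Brouwer degree $\pm1$ at the image of the center \cite[Chapter 3]{Ll}. Hence each small ball around $0$ contains a zero of $\Lambda_j$ for large $j$. A diagonal choice concludes.
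\end{proof}

The last lemma is a form of Jacobi's necessary condition which tolerates an error.

\begin{lem}\label{lem:jacobi}
Let $(u^j,\mu^j)$ be optimal equilibria starting at times $t-h_j<t$ and converging to $(u,\mu)$. Suppose that they coincide with $(u,\mu)$ on $[t,T]$, or that (A3) holds and
\begin{equation}\label{eq:close}
\|Du^j-Du\|_t+|\mu^j_t-m|_*=o(h_j).
\end{equation}
Then $(u,\mu)$ is stable.
\end{lem}

\begin{proof}
Let $z$ be a Jacobi field and $\rho=\rho[0,Dz]$. Put $q(s,\cdot)=Dz(\max\{s,t\},\cdot)$ and $a=\int|Dz(t,\cdot)|^2dm$. By \eqref{eq:est2}, Lemma \ref{lem:second} applies to $q$. We compute the second variation $Q_j(q)\ge0$ along $(u^j,\mu^j)$. Write the corresponding perturbation \eqref{eq:rho} as $\rho^{j,-}+\rho^{j,+}$, where the two terms collect the times $r<t$ and $r>t$.

We claim that
\begin{equation}\label{eq:errors}
\int_t^T\big(W_1(\mu^j_s,\mu_s)+|\rho^{j,+}_s-\rho_s|_1\big)d\ell+\Big|\int_t^T\!\!\int|q|^2d(\mu^j_s-\mu_s)\,ds\Big|=o(h_j).
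\end{equation}
In the first case the left side is zero. In the second, \eqref{eq:Pstar} and \eqref{eq:duh} give $W_1(\mu_s^j,\mu_s)\le o(h_j)(s-t)^{-3/4}$. This handles the first and last terms. For $\phi\in\cK_1$ and $t\le r<s$, Duhamel's formula and \eqref{eq:P1} give
\[
\|DP^j_{r,s}\phi-DP_{r,s}\phi\|\le C\|Du^j-Du\|_t,
\]
while $DP_{r,s}\phi\cdot q(r)$ has Lipschitz constant at most $C(s-r)^{-1/2}$. Therefore
\[
|\rho_s^{j,+}-\rho_s|_1\le o(h_j)\Big(1+\int_t^s(s-r)^{-1/2}(r-t)^{-3/4}dr\Big)\le o(h_j)(s-t)^{-1/4},
\]
and \eqref{eq:errors} follows.

By \eqref{eq:errors}, and (A3) in the second case, we may evaluate $k_s$ at $\mu_s$ instead of $\mu_s^j$ for $s\ge t$, with an error $o(h_j)$. Also $|\rho^{j,-}_s|_1\le Ch_j$. Hence
\[
Q_j(q)=h_ja+Q(Dz)+2\int_t^T\langle\rho_s^{j,-},k_s\rho_s\rangle\,d\ell+o(h_j).
\]
By \eqref{eq:Pconv} and \eqref{eq:z}, the last integral equals
\[
-\int_{t-h_j}^t\!\int\Big(\int_t^TDP^j_{r,s}[k_s\rho_s]\,d\ell(s)\Big)\cdot Dz(t,\cdot)\,d\mu^j_r\,dr=-h_ja+o(h_j).
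\]
Since $Q(Dz)=0$, we obtain $0\le-h_ja+o(h_j)$, so $a=0$. Proposition \ref{prop:uc} gives $z=0$.
\end{proof}

\subsection{PROOFS OF THE MAIN RESULTS}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Propositions \ref{prop:reg} and \ref{prop:bell} give (ii)$\Rightarrow$(iii)$\Rightarrow$(i). Assume (i), and let $(u,\mu)$ be optimal from $(m,t)$. Take $m_j,h_j$ from Lemma \ref{lem:back}. Apply Lemma \ref{lem:degree} with $t_j=t-h_j$, obtaining $\theta_j$ and optimal equilibria $(u^j,\mu^j)$ which converge to $(u,\mu)$. Uniformly in $\psi\in\cK$,
\[
\langle\mu^j_t-m_j^{\theta_j},\psi\rangle=\int_{t-h_j}^t\!\int(-A\psi-Du^j\cdot D\psi)\,d\mu_s^j\,ds=h_j\int L_t\psi\,dm+o(h_j),
\]
because the integrands are locally equicontinuous and have linear growth. Adding \eqref{eq:taylor} and the estimate of Lemma \ref{lem:back}, we get
\[
|\mu_t^j-m-\nu_{\theta_j}|_*=o(h_j+|\theta_j|).
\]
Lemma \ref{lem:rigid}, applied to $(u,\mu)$ and the restrictions of $(u^j,\mu^j)$ to $[t,T]$, gives $\|Du^j-Du\|_t+|\theta_j|=o(h_j)$. Thus \eqref{eq:close} holds, and Lemma \ref{lem:jacobi} proves (ii).
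\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Proposition \ref{prop:bell} gives (a)$\Leftrightarrow$(c), and Proposition \ref{prop:opt} gives (b)$\Rightarrow$(a).

\emph{Step 1: (a) implies (b).} Let $(u,\mu)$ be an equilibrium with initial time $t_0\in(0,T)$. By Proposition \ref{prop:opt}, the times $s\ge t_0$ for which its restriction to $[s,T]$ is optimal form an interval $[t,T]$ with $t<T$. Suppose that $t>t_0$. Then $m=\mu_t$ has full support, so it is thick. Apply Lemma \ref{lem:degree} with $t_j<t$, $t_j\to t$ and $m_j=\mu_{t_j}$. Compare $(u^j,\mu^j)$ with the restriction of $(u,\mu)$ to $[t_j,T]$. Lemma \ref{lem:rigid} and \eqref{eq:taylor} give
\[
\|Du^j-Du\|_{t_j}+|\theta_j|=o(|\theta_j|).
\]
So the left side vanishes for large $j$, and $(u,\mu)$ is optimal from time $t_j<t$, a contradiction. Hence every equilibrium is optimal, and (b) follows.

\emph{Step 2: existence.} Under (a), $U$ is continuous on $\R^n\times\cQ$ and classical on $\cR$. Step 1 and Proposition \ref{prop:reg}(ii) give (d). Under (A3), Theorem \ref{thm:local} gives (e). Also (e) implies (d), since $\mu_s$ has full support.

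\emph{Step 3: (d) implies (b) and uniqueness.} Let $\tilde U$ be as in (d), with kernel $\tilde K$, and let $(u,\mu)$ be any equilibrium from $(m,t)$, $t<T$. Put $\tilde u(s,x)=\tilde U(x,\mu_s,s)$ and $y=\tilde u-u$. The chain rule and \eqref{eq:master} give, for $t<s<T$,
\[
-\partial_sy+Ay+\tfrac12(Du+D\tilde u)\cdot Dy=-\int D_\xi\tilde K(x,\xi,\mu_s,s)\cdot Dy(s,\xi)\,d\mu_s(\xi),\qquad y(T)=0 .
\]
Fix $s_0>t$. On $[s_0,T]$ the function $e(s)=\int|Dy(s)|\,d\mu_s$ is bounded, and the right side has Lipschitz constant at most $Ce(s)$. By \eqref{eq:P1},
\[
e(s)\le\|Dy(s)\|\le C\int_s^Te(r)\,dr .
\]
Thus $e=0$, and then $y=0$. Letting $s_0\downarrow t$ gives $u(t,\cdot)=\tilde U(\cdot,m,t)$. All equilibria from $(m,t)$ therefore have the same initial gradient, and they coincide by Proposition \ref{prop:uc}. This proves (b) and $\tilde U=U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
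The first assertion follows from Theorem \ref{thm:global} and Proposition \ref{prop:reg}. Under (C), Lemma \ref{lem:A2} gives (A2), and uniform convexity gives (a). Let $z$ be a Jacobi field along an optimal equilibrium. Let $v^\epsilon$ and $X^\epsilon$ be the control and state of the feedback $-Du-\epsilon Dz$, on a fixed probability space. Then
\[
\epsilon Dz(s,X^\epsilon_s)=v^0_s-v^\epsilon_s+Du(s,X^0_s)-Du(s,X_s^\epsilon).
\]
By uniform convexity, Lemma \ref{lem:second} and $Q(Dz)=0$,
\[
\epsilon^2\,\E\int_t^T|Dz(s,X^\epsilon_s)|^2ds\le C\,\E\int_t^T|v^\epsilon-v^0|^2ds\le C\big(J_{m,t}(v^\epsilon)-J_{m,t}(v^0)\big)=o(\epsilon^2).
\]
Hence $Dz=0$, so $\rho=0$ and $z=0$.
\end{proof}

\appendix

\section{PROOFS FROM SECTION \ref{sec:control}}\label{ap:A}

\subsection{PROOF OF LEMMA \ref{lem:hjb}}

Let $u^0$ be the solution in (A2), and let $L^0,P^0$ correspond to the drift $-Du^0$. If $\mu$ has size $R$, then $\phi_s=f_s(\cdot,\mu_s)-f_s(\cdot,\delta_0)$ satisfies $\|D\phi_s\|\le cR$ and $\|D^2\phi_s\|\le2c$. We look for $u=u^0+y$, where
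\[
-\partial_sy-L^0y+\tfrac12|Dy|^2=\phi_s,\qquad y(T)=\phi_T .
\]
Replace $\frac12|p|^2$ by the $M$-Lipschitz function $H(p)=\max_{|v|\le M}(-v\cdot p-\frac12|v|^2)$, and iterate
\[
y_{j+1}(s)=\int_s^TP^0_{s,r}\phi_r\,d\ell(r)-\int_s^TP^0_{s,r}H(Dy_j(r))\,dr,\qquad y_0=0 .
\]
By Lemma \ref{lem:par},
\begin{align*}
\|D(y_{j+1}-y_j)(s)\|&\le CM\int_s^T(r-s)^{-1/2}\|D(y_j-y_{j-1})(r)\|\,dr,\\
\|D^2y_{j+1}(s)\|&\le C_R+CM\int_s^T(r-s)^{-1/2}\|D^2y_j(r)\|\,dr .
\end{align*}
So the gradients converge uniformly and the Hessians stay bounded. The limit $y$ is a classical solution of the truncated equation. By verification, it is the value function of the problem with drift $-Du^0+v$, $|v|\le M$, and cost $\E[\frac12\int|v|^2ds+\int\phi_s\,d\ell]$. Using the same control from two initial points gives $\|Dy\|\le CR$, with $C$ independent of $M$. For $M>CR$ the truncation is inactive.

Subtracting two equations gives a linear equation with the averaged drift. This proves \eqref{eq:diff} and uniqueness. $\blacksquare$

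\subsection{PROOF OF LEMMA \ref{lem:A2}}

The cost built from $F^0_s$ is uniformly convex in $v$. Its value and its squared gradient at $v=0$ are $O(1+\int|x|^2dm)$. Since $F_s^1$ has linear growth, the lower bound in (A2) follows.

Take the second variation of $F^0(\mathcal L_X)$ in a direction $\varepsilon\zeta(X)$, where $\zeta$ is bounded and $\varepsilon$ is an independent symmetric sign. This gives $D^2f^0(\cdot,m)\ge-c'I$ on $\supp m$, hence everywhere, because measures with full support are dense. Likewise $D^2f^0_T\ge-c_T'I$. The ordinary control problem with costs $f_s^0(\cdot,\delta_0)$ is therefore uniformly convex in $v$, and its cost has a Lipschitz gradient in $(x,v)$. Its value function is thus semiconvex and semiconcave in $x$, uniformly in time. It solves its Hamilton--Jacobi equation in the viscosity sense, and so classically by interior regularity. Finally we add $f^1_s(\cdot,\delta_0)$ by the preceding proof, which used only bounds on $D\phi_s$ and $D^2\phi_s$. $\blacksquare$

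\subsection{PROOF OF PROPOSITION \ref{prop:opt}}

Diffusions whose drifts have common bounds as in Lemma \ref{lem:par}, and whose initial laws lie in a compact subset of $\cP$, have relatively compact flows of laws. Indeed, these flows are equicontinuous, and $|X_s|\le C(1+|X_t|+\sup|w|)$ makes the second moments uniformly integrable.

(i) Let $v$ be a control with $J_{m,t}(v)\le V(m,t)+1$, with state $X$ and flow $\mu$. By (A2) the size of $\mu$ is bounded, locally uniformly in $(m,t)$. Put $u=u[\mu]$ and $e=\E\int_t^T|v_s+Du(s,X_s)|^2ds$. As in \cite{BC}, use the feedback $-Du$ with probability $\epsilon$ and the control $v$ otherwise. By \eqref{eq:cost},
\[
V(m,t)\le J_{m,t}(v)-\tfrac12\epsilon e+C\epsilon^2 .
\]
Hence $e=0$ if $v$ is optimal, and then $(u,\mu)$ is an equilibrium.

Along a minimizing sequence, $e_j\to0$. By Gronwall's lemma, the feedback $-Du[\mu^j]$ produces a flow and a cost which differ by $o(1)$ from those of $v_j$. A subsequence of these flows converges. By \eqref{eq:diff}, the limit is the flow of an equilibrium, and its cost is $V(m,t)$.

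(ii) By the same compactness, a subsequence converges to an equilibrium from $(m,t)$. Starting an optimal feedback for $(m,t)$ from $(m_j,t_j)$ shows that $\limsup V(m_j,t_j)\le V(m,t)$. So the limit is optimal.

(iii) By \eqref{eq:duh} and \eqref{eq:diff}, $\|Du-D\hat u\|_t\le C_R(T-t)\|Du-D\hat u\|_t$. $\blacksquare$

\section{PROOFS FROM SECTION \ref{sec:lin}}\label{ap:B}

\subsection{PROOF OF LEMMA \ref{lem:comp}}

(i) In the case of a quotient, put $\rho^j=(\mu^j-\hat\mu^j)/\delta_j$. By \eqref{eq:duh} and \eqref{eq:diff}, in both cases $(z_j,\rho^j)$ satisfies \eqref{eq:rho} and \eqref{eq:z} with $(t_j,\nu_j,\mu^j)$ in place of $(t,\nu,\mu)$. The drifts of the operators in these two formulas converge uniformly to $-Du$. The kernels $k^j$ satisfy $D_2D_1k^j\to D_2D_1k$ pointwise and boundedly. We set all perturbations $\rho$ equal to zero before their initial time.

By \eqref{eq:Pstar}, the contribution of $\nu_j-\nu$ to $\int|\rho^j_s|_1d\ell$ tends to zero. Call the remainder $\tilde\rho^j$; it is bounded in $|\cdot|_1$. Along a subsequence, the vector measures $Dz_j\,d\mu_r^j\,dr$ on $[t_j,T]\times\R^n$ converge narrowly to $q\,d\mu_r\,dr$, with $q$ bounded. Let $\rho=\rho[\nu,q]$.

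Fix $s>t$ and $\phi_j\in\cK_1$. Along any subsequence on which $\phi_j\to\phi$ locally uniformly, \eqref{eq:Pconv} and \eqref{eq:P1} show that $\langle\tilde\rho^j_s,\phi_j\rangle$ and $\langle\rho_s,\phi_j\rangle$ both converge to the right side of \eqref{eq:rho}. By the Arzel\`a--Ascoli theorem, $|\tilde\rho_s^j-\rho_s|_1\to0$. Dominated convergence gives
\begin{equation}\label{eq:rhoconv}
\int|\rho^j_s-\rho_s|_1\,d\ell\to0 .
\end{equation}

Define $z$ from $\rho$ by \eqref{eq:z}. By \eqref{eq:rhoconv}, replacing $\rho^j$ by $\rho$ in the formula for $z_j$ changes it by $o(1)$ in $C^1_{\rm loc}$. Then \eqref{eq:Pconv} gives $z_j(s_j)\to z(s)$ in $C^1_{\rm loc}$ whenever $t_j\le s_j\to s<T$. Thus $q=Dz$ almost everywhere for $d\mu_r\,dr$, and $z$ is a solution. If $\nu=0$ and $z=0$, then $\rho=0$, and \eqref{eq:est} and \eqref{eq:rhoconv} give $\|Dz_j\|_{t_j}\to0$.

(ii) Consider the linear map $q\mapsto Dz$, where $z$ is given by \eqref{eq:z} with $\rho=\rho[0,q]$. The proof of \eqref{eq:rhoconv}, together with \eqref{eq:est}, shows that it is compact on the Banach space of bounded Borel fields. The Fredholm alternative concludes. $\blacksquare$

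\subsection{PROOF OF LEMMA \ref{lem:second}}

Let $\mu^\epsilon$ be the flow of the perturbed feedback. By \eqref{eq:duh}, $W_1(\mu_s^\epsilon,\mu_s)\le C|\epsilon|$. For $\phi\in\cK_1$, the function $DP_{r,s}\phi\cdot q(r)$ has Lipschitz constant at most $C(s-r)^{-1/2}$. A second use of \eqref{eq:duh} therefore gives
\[
|\epsilon^{-1}(\mu_s^\epsilon-\mu_s)-\rho_s[0,q]|_1\le C|\epsilon| .
\]
Insert this in \eqref{eq:cost}, and use the continuity and boundedness of $D_2D_1k_s$. $\blacksquare$

\subsection{PROOF OF PROPOSITION \ref{prop:uc}}

The use of Gaussian weights and Hermite expansions goes back to C.-C.~Poon \cite{Po} and L.~Escauriaza \cite{Es}. Step 3 adapts an argument from the theory of nodal sets, see \cite{HL}. Step 5 is in the spirit of \cite{LM}.

Put $q=Dz$ in case (i) and $q=Du-D\hat u$ in case (ii). Let $b=-Du$. Differentiating the equation for $z$, or those for $u$ and $\hat u$, and using \eqref{eq:est}, we get
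\[
|\partial_sq+Lq|\le C|q|+C\int_t^s\!\!\int|q|\,d\mu_r\,dr .
\]
Away from $s=T$, both $q$ and $Dq$ are bounded, and $\partial_sq,D^2q\in L^2_{\rm loc}$ by interior regularity. It suffices to prove that $q=0$ on a short time interval. The argument can then be restarted, with $\Sigma=\R^n$, at the last time up to which $q$ vanishes.

After a shift of time and a linear change of variable, $t=0$ and $\eta=I$. Fix a small $\tau\le1$. Multiply $q$ by a cutoff in time which equals $1$ on $[0,\tau/2]$ and $0$ near $\tau$, and keep the name $q$. Then
\[
|\partial_sq+Lq|\le C|q|+S(s),\qquad S(s)=C\int_0^s\!\!\int|q|\,d\mu_r\,dr+C\,\mathbf 1_{\{s\ge\tau/2\}} .
\]
No constant below depends on $\Sigma$.

\medskip\noindent\emph{Step 1: moving frames.} For $x\in\R^n$ let $\dot x_s=b(s,x_s)$, $x_0=x$, and put
\[
q_x(s,\xi)=q(s,x_s+\xi),\qquad\beta_x(s,\xi)=b(s,x_s+\xi)-b(s,x_s),\qquad R_x=(\partial_s+\tfrac12\Delta)q_x .
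\]
Then $|\beta_x|\le C|\xi|$ and
\begin{equation}\label{eq:frame}
|R_x+\beta_x\cdot Dq_x|\le C|q_x|+S .
\end{equation}
In particular $|R_x|\le C(1+|\xi|)$. By Duhamel's formula, $q_x$ is $\frac12$-H\"older continuous in $s$ for bounded $\xi$, uniformly in $x$.

Write $\tilde g(s,\zeta)=g(s,\sqrt s\,\zeta)$, and let $\|\cdot\|_\gamma$ be the $L^2$ norm for the standard Gaussian measure. Given $X_0=x$, the process $X_s-x_s$ starts at $0$ and has drift $\beta_x$. For small $\tau$ its Girsanov density is bounded in $L^2$ uniformly in $x$, because $|\beta_x|\le C|\xi|$. Hence
\begin{equation}\label{eq:girs}
\int|q(s)|\,d\mu_s\le C\int\|\tilde q_x(s)\|_\gamma\,dm(x).
\end{equation}

\medskip\noindent\emph{Step 2: Hermite expansion.} The operator $\cN=-\Delta+\zeta\cdot D$ has spectrum $\{0,1,2,\dots\}$ in the Gaussian space, and $\|\,|\zeta|Dg\|_\gamma\le C\|(\cN+1)g\|_\gamma$. For integers $k\ge-2$ put
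\[
\|g\|_{(k)}^2=\int_0^\tau s^{-k-1/2}\|g(s)\|_\gamma^2\,ds,\qquad a_k=\sup_{x\in\Sigma}\|(\cN+1)\tilde q_x\|_{(k)},\qquad e_k=\sup_{x\in\Sigma}\|\tilde R_x\|_{(k)} .
\]
The numbers $e_{-2}$ and $e_{-1}$ are bounded. Since $\supp m\subset\Sigma$, \eqref{eq:frame}, \eqref{eq:girs} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:ek}
e_k\le Ca_k+C^{k+1}\qquad(k\ge0).
\end{equation}
We prove by induction on $k\ge0$ that
\begin{equation}\label{eq:ak}
a_k\le4(k+1)e_{k-2}<\infty .
\end{equation}

We have $s\,\partial_s\tilde q_x=\frac12\cN\tilde q_x+s\tilde R_x$. The components in the $j$th eigenspace therefore satisfy $(s^{-j/2}\tilde q_{x,j})'=s^{-j/2}\tilde R_{x,j}$. Define $g_x$ by its components
\[
g_{x,j}(s)=\int_0^s\Big(\frac sr\Big)^{j/2}\tilde R_{x,j}(r)\,dr\quad(j<k),\qquad g_{x,j}(s)=-\int_s^\tau\Big(\frac sr\Big)^{j/2}\tilde R_{x,j}(r)\,dr\quad(j\ge k).
\]
Here $e_{k-2}<\infty$ by the induction hypothesis and \eqref{eq:ek}. With $\alpha=k/2-1/4$, Young's inequality for the measure $ds/s$ gives
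\[
\|g_{x,j}\|_{(k)}\le|j/2-\alpha|^{-1}\|\tilde R_{x,j}\|_{(k-2)} .
\]
Since $j+1\le4(k+1)|j/2-\alpha|$, we obtain $\|(\cN+1)g_x\|_{(k)}\le4(k+1)e_{k-2}$. It remains to show that $\tilde q_x=g_x$ for $x\in\Sigma$.

The components with $j\ge k$ agree, because $q$ vanishes near $\tau$. This settles $k=0$. Let $k\ge1$. For $j<k$ the components differ by $s^{j/2}$ times a fixed eigenfunction. As $a_{k-1}<\infty$, only $j=d:=k-1$ can contribute. Thus
\[
\tilde q_x=\tilde p_x+g_x,\qquad p_x(s,\xi)=s^{d/2}H_x(\xi/\sqrt s),
\]
where $H_x$ lies in the $d$th eigenspace and is bounded uniformly in $x\in\Sigma$. The function $p_x$ is a polynomial. Its trace $p_x(0,\cdot)$ is the homogeneous leading part of $H_x$, and determines $H_x$. By the bound on $g_x$, the root mean square of $q_x-p_x$ on $(r^2,2r^2)\times B_{3r}$ is $O(r^{d+1/2})$, uniformly in $x\in\Sigma$.

\medskip\noindent\emph{Step 3: thickness forces $p_x=0$.} If $d=0$, then $p_x=q(0,x)=0$ by continuity. Let $d\ge1$, and take $x,y\in\Sigma$ with $r=|x-y|$ small. We have $q_x(s,\xi)=q_y(s,\xi+x_s-y_s)$, and $x_s-y_s=x-y+O(r^3)$ for $s\le2r^2$. Hence the polynomial
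\[
p_x(s,\xi)-p_y(s,\xi+x-y)
\]
has root mean square $O(r^{d+1/2})$ on $(r^2,2r^2)\times B_r$. By scaling and equivalence of norms in finite dimension, its $\xi$-derivatives of order $j$ at $(0,0)$ are $O(r^{d+1/2-j})$.

Fix a $\xi$-derivative of order $d-1$ of one component of $p_x(0,\cdot)$. It is a linear function $\xi\mapsto\mathbf a(x)\cdot\xi$. The cases $j=d$ and $j=d-1$ give
\[
|\mathbf a(x)-\mathbf a(y)|\le C_k|x-y|^{1/2},\qquad|\mathbf a(y)\cdot(x-y)|\le C_k|x-y|^{3/2}.
\]
These are the hypotheses of Whitney's $C^1$ extension theorem \cite[Section 6.5]{EG} for the values $0$ and the gradients $\mathbf a$. So some $C^1$ function vanishes on $\Sigma$ and has gradient $\mathbf a$ there. Since $\Sigma$ is thick, $\mathbf a=0$. Therefore $p_x=0$, and \eqref{eq:ak} is proved.

\medskip\noindent\emph{Step 4: propagation in space.} From \eqref{eq:ek} and \eqref{eq:ak} we get $a_k^2\le C^{k+1}k!$. Summing the exponential series gives $\kappa\in(0,1]$ such that
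\[
\int_0^\tau e^{\kappa/s}\|\tilde q_x(s)\|_\gamma^2\,ds\le C,\qquad\text{hence}\qquad\int_0^\tau\!\!\int_{|\xi|^2\le\kappa}e^{\kappa/(2s)}|q_x|^2\,d\xi\,ds\le C\qquad(x\in\Sigma).
\]
By the uniform H\"older continuity of $q_x$, it follows that $|q_x(s,\xi)|\le C_Ms^M$ for every $M$, all $x\in\Sigma$ and $|\xi|\le r_0:=\sqrt\kappa/2$. In particular $q(0,\cdot)$ vanishes on the closed $r_0$-neighborhood of $\Sigma$. This set is again thick, and $r_0$ does not depend on $\Sigma$. By iteration, $q(0,\cdot)=0$ on $\R^n$. A last application, with $\Sigma=\R^n$, gives
\begin{equation}\label{eq:flat}
\|q(s)\|\le C_Ms^M\qquad\text{for every }M .
\end{equation}

\medskip\noindent\emph{Step 5: propagation in time.} Let $\mathcal A=\partial_s+\beta_x\cdot D+\frac12\Delta$, and let $|\cdot|_2$ be the norm of $L^2((0,\tau)\times\R^n)$. For small $\tau$, all $\alpha\ge1$ and all $y\in C_c^\infty((0,\tau)\times\R^n)$,
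\begin{equation}\label{eq:carl}
\alpha|s^{-\alpha-1}y|_2^2+|s^{-\alpha-1/2}Dy|_2^2\le C|s^{-\alpha}\mathcal Ay|_2^2 .
\end{equation}
To see this, put $g=s^{-\alpha}y$ and $\mathcal B=\frac12\Delta+\alpha/s$. Then $s^{-\alpha}\mathcal Ay=(\partial_s+\beta_x\cdot D)g+\mathcal Bg$. Expand the square and integrate the cross term by parts. As $D\beta_x$ is bounded,
\[
|s^{-\alpha}\mathcal Ay|_2^2\ge|\mathcal Bg|_2^2+\alpha(1-C\tau)|g/s|_2^2-C\tau|s^{-1/2}Dg|_2^2 .
\]
Moreover
\[
|s^{-1/2}Dg|_2^2=2\alpha|g/s|_2^2-2\langle\mathcal Bg,g/s\rangle\le3\alpha|g/s|_2^2+|\mathcal Bg|_2^2 .
\]
These two inequalities give \eqref{eq:carl}.

Now let $\omega=s^{-n/4}(1+\epsilon^2|\xi|^2/s)^{-n}$ with $0<\epsilon\le1$, and $y_x=\omega q_x$. The norm $\|\omega(s)\|_{L^2}$ is finite and independent of $s$, and $\|\tilde q_x(s)\|_\gamma\le C\|y_x(s)\|_{L^2}$. We have $|D\omega|\le C\epsilon s^{-1/2}\omega$ and $|\mathcal A\omega|\le C\omega/s$. So \eqref{eq:frame} gives, with $C$ independent of $\epsilon$,
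\[
|\mathcal Ay_x|\le C\epsilon s^{-1/2}|Dy_x|+Cs^{-1}|y_x|+\omega S .
\]
By truncation in space and mollification, \eqref{eq:carl} applies to $y_x$ multiplied by a cutoff vanishing near $s=0$. Fix $\epsilon$ small and take $\alpha$ large, so that the first two terms are absorbed. The cutoff can then be removed by \eqref{eq:flat}. With \eqref{eq:girs} we obtain
\[
\alpha\,|s^{-\alpha}y_x|_2^2\le C\int_0^\tau s^{-2\alpha}S^2\,ds\le C\sup_{x'}|s^{-\alpha}y_{x'}|_2^2+C(\tau/2)^{-2\alpha}.
\]
The supremum is finite by \eqref{eq:flat}. For large $\alpha$ it is therefore at most $C(\tau/2)^{-2\alpha}$. Letting $\alpha\to\infty$ gives $q=0$ on $[0,\tau/2]$. $\blacksquare$

\section{PROOFS FROM SECTION \ref{sec:bell}}\label{ap:C}

\subsection{PROOF OF PROPOSITION \ref{prop:bell}}

Let $(u,\mu)$ be any optimal equilibrium from $(m,t)$. Using the feedback $-Du$ from $m'$, we get from \eqref{eq:cost} and \eqref{eq:duh}
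\begin{equation}\label{eq:semi}
V(m',t)\le V(m,t)+\int u(t)\,d(m'-m)+C\,W_1(m,m')^2 .
\end{equation}

Assume (i). Exchange $m$ and $m'$ in \eqref{eq:semi}, and recall that $\|DU(\cdot,m',t)-DU(\cdot,m,t)\|\to0$ as $m'\to m$. It follows that $U$ is a functional derivative of $V$. Next,
\begin{align*}
V(m,t)&=\int_t^{t+h}\Big(\frac12\int|Du|^2d\mu_s+F(\mu_s)\Big)ds+V(\mu_{t+h},t+h),\\
V(\mu_{t+h},t+h)&=V(m,t+h)-h\int\big(AU+|DU|^2\big)dm+o(h).
\end{align*}
The second line follows by integrating $U$ along the segment from $m$ to $\mu_{t+h}$ and using It\^o's formula. Thus \eqref{eq:bell} holds with the right derivative in time. Both $V$ and this derivative are continuous, so $V$ is $C^1$ in time. This proves (iii), which implies (ii).

Assume (ii), and let $(u,\mu)$ be optimal from $(m,t)\in\cO$. For $s>t$ close to $t$, apply \eqref{eq:semi} at $(\mu_s,s)$ in the directions $\delta_x-\mu_s$. It shows that $u(s,\cdot)-\frac{dV}{dm}(\mu_s,s)$ is everywhere at least its $\mu_s$-mean. Since $\mu_s$ has full support, this function is constant. Letting $s\downarrow t$, we see that $Du(t,\cdot)$ is the same for all optimal equilibria. Proposition \ref{prop:uc} gives (i). $\blacksquare$

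\section{PROOFS FROM SECTION \ref{sec:master}}\label{ap:D}

\subsection{PROOF OF PROPOSITION \ref{prop:reg}}

\emph{Step 1: openness.} Every point of $\cR$ has a neighborhood in which
\begin{equation}\label{eq:lip}
\|Du'-Du''\|_{t'}\le C|m'-m''|_*,\qquad\|Dz\|_{t'}\le C|\nu|_* .
\end{equation}
Here $u',u''$ are optimal from points $(m',t')$, $(m'',t')$ of the neighborhood, and $z$ is any solution with datum $\nu$ along such an equilibrium. Near $t=T$ this follows from \eqref{eq:est} and \eqref{eq:Pstar} by absorption. At a point with $t<T$, a failure of \eqref{eq:lip} would produce a nonzero Jacobi field, by Proposition \ref{prop:opt}(ii) and Lemma \ref{lem:comp}. Taking $m'=m''$ and $\nu=0$ shows that $\cR$ is open.

\emph{Step 2: the derivative in $m$.} Let $(m,t)\in\cR$ with $t<T$. Let $z^x$ be the solution with datum $\delta_x$, and put $K(x,\xi,m,t)=z^x(t,\xi)$. By \eqref{eq:dual}, $K$ is symmetric, and the solution with datum $\nu$ satisfies $z(t,x)=\langle\nu,K(x,\cdot)\rangle$. By \eqref{eq:lip} and Lemma \ref{lem:comp},
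\[
\lim_{\epsilon\downarrow0}\frac{U(x,m+\epsilon(m'-m),t)-U(x,m,t)}\epsilon=\int K(x,\xi,m,t)\,d(m'-m)(\xi).
\]
The same lemma shows that $(x,m,t)\mapsto z^x(t,\cdot)$ is continuous into $C^1_{\rm loc}$, hence into $C^2_{\rm loc}$ by \eqref{eq:est2}. Since $|\delta_x|_1\le1+|x|$ and $|\delta_x-\delta_{x'}|_1\le|x-x'|$, the bounds on $K$ in Definition \ref{def:classical} follow from \eqref{eq:lip} and \eqref{eq:est2}.

\emph{Step 3: the equation.} For small $h>0$, the optimal equilibrium from $(m,t)$ satisfies
\[
u(t+h,x)=U(x,\mu_{t+h},t+h)=U(x,m,t+h)-h\int\big(A_\xi K+DU(\xi)\cdot D_\xi K\big)dm(\xi)+o(h).
\]
Together with \eqref{eq:hjb}, this gives \eqref{eq:master} with the right derivative in time. That derivative is continuous, so $U$ is $C^1$ in time. This proves (i).

\emph{Step 4: proof of (ii).} Let $t<s<T$. The measure $\mu_s$ is thick. The first case of Lemma \ref{lem:jacobi} shows that the restriction of $(u,\mu)$ to $[s,T]$ is stable. Let $(\hat u,\hat\mu)$ be another optimal equilibrium from $(\mu_s,s)$. The feedback which equals $-Du$ before $s$ and $-D\hat u$ after $s$ is optimal from $(m,t)$. By Proposition \ref{prop:opt} and full support, it agrees with the continuous feedback of an equilibrium. Thus $Du(s,\cdot)=D\hat u(s,\cdot)$, and Proposition \ref{prop:uc} gives uniqueness.

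\emph{Step 5: proof of (iii).} Let $z^0$ be a nonzero Jacobi field. By Proposition \ref{prop:uc}, $z^0(t,\cdot)$ is not constant. Choose $\xi$ with $\langle\delta_\xi-m,z^0(t)\rangle\ne0$. By \eqref{eq:dual}, there is no solution with datum $\delta_\xi-m$.

Let $u^\epsilon$ be optimal from $(m+\epsilon(\delta_\xi-m),t)$, and put $d_\epsilon=\|Du^\epsilon-Du\|_t$. Lemma \ref{lem:comp} forces $d_\epsilon/\epsilon\to\infty$. By the same lemma, a subsequence of $(u^\epsilon-u)(t)/d_\epsilon$ converges to $z(t)$ for a nonzero Jacobi field $z$. It remains to choose $x$ with $z(t,x)\ne z(t,0)$. $\blacksquare$

\subsection{PROOF OF THEOREM \ref{thm:sharp}(i)}

Let $\sigma^2=(\eta\eta^*)_{11}$, and let $Z$ be a standard Gaussian variable. Take a nonzero $\phi\in C_c^\infty(\R)$ with $\phi\ge0$, and put
\[
\Psi(\tau,x,p)=\log\E\exp\big(p\,\phi(x+\sqrt\tau Z)\big),\qquad\tau>0,\ x\in\R,\ |p|\le1 .
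\]
The derivative $\Psi_{pp}$ is the variance of $\phi(x+\sqrt\tau Z)$ under a tilted law, so
\[
0<\Psi_{pp}\le C\Var\phi(x+\sqrt\tau Z).
\]
This tends to $0$ uniformly as $\tau\to0$ or $\tau\to\infty$, and as $|x|\to\infty$ for bounded $\tau$. Hence $(1-p^2)\Psi_{pp}$ attains a positive maximum $M$ at some $(\tau_0,x_0,p_0)$ with $|p_0|<1$. After translating and dilating $\phi$, we may assume that $x_0=0$ and $\tau_0=\sigma^2(T-t_0)$.

Let $y_0=\Psi_p(\tau_0,0,p_0)>0$. Choose $y_1$ so that $G(y)=\tanh((y-y_1)/M)$ satisfies $G(y_0)=p_0$, and let $g'=-\sigma^2G$. Assumptions (A1) and (A3) are clear, and (A2) follows from Lemma \ref{lem:A2}.

Given a flow, put $y=\int\phi(x_1)\,d\mu_T$. The Cole--Hopf transformation gives
\[
u(s,x)=-\sigma^2\Psi\big(\sigma^2(T-s),x_1,G(y)\big)+\sigma^2G(y)\phi(0).
\]
Under the drift $-Du$, the first coordinate is the corresponding Doob transform of Brownian motion. With $\tau=\sigma^2(T-t)$, the equilibria from $(m,t)$ therefore correspond to the zeros of
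\[
\Gamma_m(y)=y-\int\Psi_p(\tau,x_1,G(y))\,dm(x).
\]
Since $G'=(1-G^2)/M$, we have $\Gamma_m'\ge0$. As $\phi$ is bounded, $\Gamma_m$ is real analytic and $\Gamma_m(y)-y$ is bounded. So $\Gamma_m$ is strictly increasing and has exactly one zero. This proves (a).

Now let $t=t_0$, and let $m_0$ be carried by $\{x_1=0\}$. Then $\Gamma_{m_0}(y_0)=\Gamma_{m_0}'(y_0)=0$. Also $\Gamma_{m_0}''(y_0)=0$, because $\Gamma_{m_0}'\ge0$. Since $\Psi_p(\tau_0,\xi_1,p_0)\to0$ as $|\xi_1|\to\infty$, we can fix $\xi$ with $\Psi_p(\tau_0,\xi_1,p_0)\ne y_0$. The zero $y_\epsilon$ for $m_\epsilon=(1-\epsilon)m_0+\epsilon\delta_\xi$ tends to $y_0$ and satisfies
\[
(1-\epsilon)\Gamma_{m_0}(y_\epsilon)=-\epsilon\,\Gamma_{\delta_\xi}(y_\epsilon).
\]
Hence $|y_\epsilon-y_0|\ge C^{-1}\epsilon^{1/3}$. The quantity $U(\xi,m_\epsilon,t_0)-U(0,m_\epsilon,t_0)$ is a smooth function of $y_\epsilon$ whose derivative at $y_0$ is not zero. It therefore varies by at least $C^{-1}\epsilon^{1/3}$, and is not differentiable at $\epsilon=0$. $\blacksquare$

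\subsection{PROOF OF THEOREM \ref{thm:sharp}(ii)}

Let $\gamma_\tau$ be the law of $\sqrt\tau Z$, where $Z$ is now standard Gaussian in $\R^n$. Put $\tau_0=T-t_0$ and $\bar m=m_0*\gamma_{\tau_0}$. Choose nonzero $\phi_i\in C_c^\infty(\R^n)$ whose span is dense in $C_0(\R^n)$, with $\sum_i\|\phi_i\|_{C^3}^2\le1$. Regard $\phi=(\phi_i)$ as a map into the Hilbert space of square summable sequences. Define $a>0$ by
\[
1/a=\int\Var\phi_1(x+\sqrt{\tau_0}Z)\,dm_0(x).
\]
Tilt the law of $x+\sqrt\tau Z$ by the weight $e^{-p\cdot\phi}$, and average the resulting mean and covariance of $\phi$ over $x\sim m$. Denote these averages by $\int\phi\,d\bar m+Y(m,\tau,p)$ and $\mathcal C(m,\tau,p)$. Then $D_pY=-\mathcal C$. For $r>0$ set
\[
\omega_0(r)=\sup\Big\{\big(a-1/\mathcal C_{11}(m,\tau,p')\big)^+:\ m\in\cP,\ 0<\tau\le T,\ |p|,|p'|\le5ar,\ |Y(m,\tau,p)|\le r\Big\}.
\]
This function is nondecreasing and at most $a$.

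We claim that $\omega_0(0+)=0$. Along an admissible sequence with $r_j\to0$, we have $m_j*\gamma_{\tau_j}\to\bar m$ narrowly. So $(m_j,\tau_j)$ has a narrow limit point $(m,\tau)$ with $m*\gamma_\tau=m_0*\gamma_{\tau_0}$. If $\tau>\tau_0$, Fourier transforms give $m_0=m*\gamma_{\tau-\tau_0}$, which has a smooth density. Hence $\tau\le\tau_0$ and $m=m_0*\gamma_{\tau_0-\tau}$. The limit of $\mathcal C_{11}$ is then $\int\Var\phi_1(x+\sqrt\tau Z)\,dm$. This is at most $1/a$, because conditioning reduces the mean variance. The claim follows.

Let $\chi$ be a smooth probability density supported in $(1,2)$, and put
\[
\omega(r)=3\int\omega_0(\theta r)\chi(\theta)\,d\theta+\frac{ar}{1+r}.
\]
Then $\omega$ is smooth and increasing on $(0,\infty)$, and $2\omega_0<\omega\le4a$. Both $\omega(r)$ and $r\omega'(r)$ tend to $0$ with $r$. Hence
\[
g(Y)=-\frac a2Y_1^2+\int_0^{|Y|}r\,\omega(r)\,dr
\]
is $C^2$ with bounded Hessian, and $|Dg(Y)|\le5a|Y|$. The cost $F_T(m)=g(\int\phi\,d(m-\bar m))$ satisfies (A1) and (A2), and is even of class $\mathcal S_c$.

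As in part (i), the equilibria from $(m,T-\tau)$ correspond to the solutions of $Y=Y(m,\tau,p)$, $p=Dg(Y)$. Suppose that $Y\ne Y'$ are two solutions, and let $r=\max\{|Y|,|Y'|\}$. Then $Y-Y'=-\bar{\mathcal C}(p-p')$, where $\bar{\mathcal C}$ is the average of $\mathcal C$ on the segment from $p$ to $p'$. By the Cauchy--Schwarz inequality and the monotonicity of $\omega$,
\[
\frac{(Y_1-Y_1')^2}{\bar{\mathcal C}_{11}}\le-(p-p')\cdot(Y-Y')\le a(Y_1-Y_1')^2-\tfrac12\omega(r)|Y-Y'|^2 .
\]
Since $1/\bar{\mathcal C}_{11}\ge a-\omega_0(r)$, this contradicts $\omega>2\omega_0$. So (a) holds.

The equilibrium from $(m_0,t_0)$ has $Y=0$ and $u=0$. Along it,
\[
k_T(x,y)=-a\big(\phi_1(x)-\phi_1(0)\big)\big(\phi_1(y)-\phi_1(0)\big).
\]
For $z(s)=P_{s,T}\phi_1-\phi_1(0)$, It\^o's isometry gives $\langle\rho_T[0,Dz],\phi_1\rangle=-1/a$. Thus $z$ is a nonzero Jacobi field, and Proposition \ref{prop:reg}(iii) concludes. $\blacksquare$

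\end{document}
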